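\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\NT}{\mathbf{NTIME}_2}
\newcommand{\PIFSpec}{\mathbf{PIFSpec}}
\newcommand{\BDSpec}{\mathbf{BDSpec}}
\newcommand{\stra}{\mathfrak{A}}
\newcommand{\Push}{\mathsf{push}}
\newcommand{\Pop}{\mathsf{pop}}
\newcommand{\Skip}{\mathsf{skip}}

\begin{document}

\title{Bounded degree spectra via folded lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawar and Kopczy\'nski proved that every set of integers $N$ accepted in
nondeterministic time $O(N)$ is the spectrum of a first-order sentence
whose models have degree at most $3$, and that every bounded degree
spectrum is accepted in nondeterministic time $O(N\log^2N)$. We give a
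simpler proof. For the lower bound, we replace their compressed
space-time diagram and its amortized analysis by four axioms on two
injective functions, which describe any number of stacks with one element
per operation. The upper bound needs only an elementary quantifier
elimination and sorting.
\end{abstract}

\maketitle

\section{Introduction}

The sizes of the finite models of a first-order sentence form its
\emph{spectrum}. By a theorem of Fagin~\cite{Fag74} and of Jones and
Selman~\cite{JS74}, a set of positive integers is a spectrum exactly when
a nondeterministic Turing machine accepts its members $N$ in time
polynomial in $N$. We refer to Durand et al.~\cite{DJMM12} for the
history of the subject.

Dawar and Kopczy\'nski~\cite{DK17} asked what remains of this
correspondence when the models must have bounded degree. Their main
result (Theorem~4.1, Corollary~4.2 and Theorem~5.2 of~\cite{DK17}) is
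that, for all $d\geq3$,
\begin{gather*}
\NT(N)\subseteq\PIFSpec_6,\\
\NT(N)\subseteq\BDSpec_3\subseteq\BDSpec_d\subseteq\NT(N\log^2N).
\end{gather*}
Here $\BDSpec_d$ consists of the spectra of coloured graphs of degree at
most $d$, and $\PIFSpec_d$ of the spectra of coloured structures with $d$
partial injective functions. We give a new proof of these inclusions. The
only outside result it uses, apart from merge sort, is linear speed-up.
We do not treat the separate results on planar spectra
in~\cite{DK17,Kop19}.

The difficulty lies in the lower bound. With arbitrary unary functions, a
computation can be described by taking its steps as elements and letting
each step point to the earlier steps on which it depends. Encodings of
this kind are due to Grandjean~\cite{Gra85,Gra90} for random-access
machines and to Lautemann, Schweikardt and Schwentick~\cite{LSS99} for
Turing machines. They do not bound the degree, as many steps may point to
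the same one. The proof in~\cite{DK17}, the only earlier one we know,
instead compresses the space-time diagram, so that an element stands for
a tape cell during an interval of time. Twelve groups of axioms govern
these elements, the tape is padded by a logarithmic margin, and a
potential function shows that the model has linear size. The argument is
written out for one tape.

We return to using steps as elements. Regard each tape as two stacks, and
link the times at which a given stack entry is on top into a list. To
carry out a pop, we need to jump from the end of such a list to its
beginning. If every member of the list pointed to the beginning, the
degree would be unbounded. So we \emph{fold the list in half}: the last
member points to the first, the last but one to the second, and so on.
These pointers are injective, and each is checked locally against the
next one inside it. This gives Lemma~\ref{stacks}, which is the new
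ingredient. Since the stacks can take turns, the same two functions serve
all of them. Theorem~\ref{lower} thus needs only five functions for any
number of tapes, and Corollary~\ref{three} reduces this to two.

The remaining ingredients are known, and we include their proofs.
Theorem~\ref{basic} and the gadget in Corollary~\ref{three} are adapted
from~\cite{DK17}. For the upper bound, \cite{DK17} follows
Seese~\cite{See96} in applying Hanf's locality theorem, and guesses and
verifies the neighbourhood of every vertex. In Theorem~\ref{upper} we use
instead the quantifier elimination of Durand and Grandjean~\cite{DG07},
after which it only remains to compose functions. Sorting takes the place
of random access, as it does in~\cite{Mon77,DK17}.

\section{Preliminaries}

All structures are finite and non-empty, and all sentences are
first-order.

\subsection{Partial injective functions}
A \emph{PIF symbol} is a binary relation symbol that must be interpreted
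as a partial injective function (PIF). We write PIFs and their inverses
as functions. An atomic formula asserts, in particular, that the terms in
it are defined.

\begin{defi}
$\PIFSpec_d$ is the class of spectra of sentences over $d$ PIF symbols
and any number of unary relations. $\BDSpec_d$ is the class of spectra of
sentences over one binary relation $E$ and any number of unary relations,
in all of whose models $E$ is symmetric and each element is adjacent to
at most $d$ others.
\end{defi}

Both classes are closed under finite changes. To remove $n$ from a
spectrum, add the conjunct ``the size is not $n$''. To insert $n$, add
the disjunct ``the size is $n$ and all relations are empty''.

\subsection{Machines}
A set $S$ of positive integers is in $\NT(f(N))$ if some nondeterministic
multi-tape Turing machine, given $N$ in binary, runs in time $O(f(N))$
and accepts just when $N\in S$. We take the tapes to be infinite in both
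directions, with the input immediately to the right of the first head.
The input has length $\ell=\lfloor\log_2N\rfloor+1=o(N)$, so the linear
speed-up theorem (\cite{HS65}; see~\cite[Section~12.2]{HU79}) takes the
following form.

\begin{prop}\label{speedup}
Suppose a nondeterministic machine with $m\geq2$ tapes accepts $S$ in
time $O(N)$, and let $\varepsilon>0$. Then $S$ is accepted by a
nondeterministic machine with $m$ tapes that runs in time $\varepsilon N$
for all sufficiently large $N$.
\end{prop}

\section{The time line}

We first axiomatise a line that displays the binary digits of its own
length, following~\cite[Theorem~3.1 and Example~3.5]{DK17}. Fix $k\geq2$.
For $N\geq k$, let $\stra_N$ be the structure on $\{1,\dots,N\}$ with
three PIFs:
\begin{itemize}
\item the successor function $x+1$, defined for $x<N$;
\item $h(x)=x/2$, defined for even $x$;
\item $b(jk)=\lfloor N/2^{j-1}\rfloor$, defined for $1\leq j\leq\ell$
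with $jk\leq N$.
\end{itemize}
For a fixed integer $c$, we write $x+c$ and $x-c$ for the $c$-fold
successor and predecessor of $x$.

\begin{thm}\label{basic}
There is a sentence whose models are, up to isomorphism, exactly the
structures $\stra_N$ with $N\geq k$.
\end{thm}

\begin{proof}
Let $H(y)$ stand for $h(y)$ if this is defined, and for $h(y-1)$
otherwise. Each $\stra_N$ satisfies the following axioms.
\begin{enumerate}
\item[(B1)] Exactly one element has no predecessor. We call it $1$, and
its successive successors $2,3,\dots$.
\item[(B2)] $h(1)$ is undefined. If $x+1$ is defined, then $h$ is defined
at exactly one of $x$ and $x+1$.
\item[(B3)] $h(2)=1$. If $h(x)$ and $x+2$ are defined, then
$h(x+2)=h(x)+1$.
\item[(B4)] $b$ is undefined at $1,\dots,k-1$, while $b(k)$ is defined
and has no successor. If $x+k$ is defined, then $b(x+k)$ and $H(b(x))$
are equal or both undefined.
\end{enumerate}
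In any model, by (B1), the successor function consists of one path and
possibly some cycles. Suppose there is a cycle, and let $c$ be the least
length of one. By (B2), $c$ is even and $h$ is defined at some $x$ on
this cycle. By (B3), $h(x)=h(x+c)=h(x)+c/2$, so there is a shorter cycle,
a contradiction. Hence the model is a single path $1,\dots,N$. Induction
along the path shows that (B2) and (B3) determine $h$, and then that (B4)
determines $b$.
\end{proof}

Let $\delta_t\in\{0,1,\square\}$ be the parity of $b(t)$, or $\square$ if
$b(t)$ is undefined. This is first-order definable, as the even elements
are the domain of $h$. For as long as the line lasts,
$\delta_k,\delta_{2k},\dots$ lists the binary digits of $N$, least
significant first, followed by $\square$'s.

\section{Lower bound: stacks via folded lists}

In this section we axiomatise the behaviour of $k$ stacks along the time
line. What is then left of a Turing machine is a finite automaton.

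Consider a word $(o_1,a_1)\cdots(o_N,a_N)$, where
$o_t\in\{\Push,\Pop,\Skip\}$ and the $a_t$ are letters of a finite
alphabet. We run it on $k$ initially empty stacks. At time $t$, stack
number $t\bmod k$ is \emph{active} and $o_t$ is applied to it: $\Push$
adds a new entry with letter $a_t$, $\Pop$ removes the top entry, and
$\Skip$ does nothing.

\begin{defi}
The word is a \emph{history} if, for every $t$, the operation $o_t$ can
be carried out and leaves the active stack non-empty, with the letter
$a_t$ on top.
\end{defi}

\begin{lem}\label{stacks}
The word is a history if, and only if, there are PIFs $p$ and $r$ on
$\{1,\dots,N\}$ such that, for all $t$:
\begin{enumerate}
\item[(S1)] $p(t)$ is defined just when $o_t\neq\Push$, and then
$a_t=a_{p(t)}$;
\item[(S2)] if $o_t=\Skip$, then $p(t)=t-k$;
\item[(S3)] if $o_t=\Pop$, then $o_{r(t-k)}=\Push$ and $p(t)=r(t-k)-k$;
\item[(S4)] if $r(t)$ is defined, then it equals $t$, $p(t)$ or
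$p(r(p(t)))$.
\end{enumerate}
\end{lem}

\begin{proof}
Name each entry by the time at which it is pushed, and let $e(t)$ be the
top entry of the active stack after step $t$.

Suppose the word is a history. For each entry $s$, list the times $t$
with $e(t)=s$ as $s=t_0<t_1<\dots<t_n$, and put
\[
p(t_i)=t_{i-1}\quad(1\leq i\leq n),\qquad
r(t_i)=t_{n-i}\quad(n/2\leq i\leq n).
\]
The lists partition $\{1,\dots,N\}$, so $p$ and $r$ are PIFs, and (S1)
and (S2) are immediate. If the entry $s$ is popped at time $t$, then its
list ends at $t-k$, so $r(t-k)=s$. The entry uncovered was last on top of
the active stack at time $s-k$, so $p(t)=s-k$. This is (S3). For (S4),
$r(t_i)$ is $t_i$ if $2i=n$, and is $p(t_i)$ if $2i=n+1$. Otherwise
$i-1\geq n/2$, and $p(r(p(t_i)))=p(t_{n-i+1})=r(t_i)$.

Conversely, suppose (S1)--(S4) hold. We show by induction on $t$ that the
first $t$ letters form a history and that, wherever the terms are
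defined,
\[
p(t)<t,\quad e(p(t))=e(t),\qquad r(t)\leq t,\quad e(r(t))=e(t).
\]
First consider the operation $o_t$ and the claims about $p(t)$. A push
needs no checking. After a skip, the active stack is as it was at time
$t-k=p(t)$. For a pop, let $s=r(t-k)\leq t-k$. Since $o_s=\Push$, the
induction hypothesis gives $e(t-k)=e(s)=s$. So $s$ is the top entry of
the active stack, and removing it leaves that stack as it was at time
$s-k=p(t)$. In both cases $p(t)<t$, the stack is non-empty, and
$e(t)=e(p(t))$. The top letter is therefore $a_{p(t)}$, which is $a_t$
by (S1).

The claims about $r(t)$ now follow from (S4). They are clear if $r(t)$ is
$t$ or $p(t)$. If $r(t)=p(r(p(t)))$, apply the induction hypothesis first
at $p(t)<t$ and then at $r(p(t))\leq p(t)$.
\end{proof}

\begin{exa}
Here is a history for $k=1$, with its functions $p$ and $r$.
\[
\begin{array}{c|cccccccc}
t   &1    &2    &3    &4    &5   &6    &7    &8\\ \hline
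o_t &\Push&\Push&\Skip&\Push&\Pop&\Skip&\Skip&\Pop\\
a_t &\bot &A    &A    &B    &A   &A    &A    &\bot\\
p(t)&     &     &2    &     &3   &5    &6    &1\\
r(t)&     &     &     &4    &5   &3    &2    &1
\end{array}
\]
The entry $2$ has the list $2,3,5,6,7$, folded at $5$. The value $r(5)=5$
justifies $r(6)=3$, which justifies $r(7)=2$, and this tells the pop at
time $8$ to return to time $1$.
\end{exa}

Axiom (S4) generates the powers of $p$ from the middle outwards, in the
manner of the even linear grammars of Amar and Putzolu~\cite{AP64}. The
one-sided rule $r(t)=r(p(t))$ would also be sound, but no injective
function could use it.

\begin{thm}\label{lower}
$\NT(N)\subseteq\PIFSpec_5$.
\end{thm}

\begin{proof}
Let $S$ be accepted in time $O(N)$ by a machine $M$ with $m\geq2$ tapes,
and put $k=2m$. By Proposition~\ref{speedup}, we may assume that $M$
takes $T\leq N/(2k)$ steps for all large $N$. We represent each tape by
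the scanned symbol and two stacks, which hold the symbols to the left and
to the right of the head above a bottom marker $\bot$.

We define a nondeterministic finite automaton $F$ that reads triples
$(\delta_t,o_t,a_t)$ in \emph{rounds} of $k$, one for each stack. It
remembers the $k$ letters $a_t$ of the previous round, which it takes to
be the tops of the stacks, and the last symbol $\delta_t$ of that round.
Before each round it selects an operation for every stack, with a letter
for every push, and it rejects if what it reads disagrees. The selections
are made in four phases, with $\Skip$ on every stack not mentioned.
\begin{enumerate}
\item In the first round, push $\bot$ on every stack.
\item While the remembered $\delta_t$ is a digit, push it on the right
stack of the first tape. When $\square$ arrives, this stack holds the
input of $M$.
\item Simulate one step of $M$ per round, keeping the state of $M$ and
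the scanned symbols, initially blank, in the state of $F$. If a head
moves right, push the symbol it writes on its left stack, and pop the new
scanned symbol from its right stack. If the top of the right stack is
$\bot$, skip on it instead and scan a blank. A move to the left is
symmetric.
\item Once $M$ has accepted, skip for ever. The states of this phase are
the accepting states of $F$.
\end{enumerate}

The sentence $\phi$ has the five PIF symbols $+1,h,b,p,r$, and unary
relations that assign to each element $t$ exactly one operation $o_t$,
letter $a_t$ and state $q_t$ of $F$. It asserts (B1)--(B4), (S1)--(S4),
and that $q_1,\dots,q_N$ are the states reached in an accepting run of
$F$ on the triples $(\delta_t,o_t,a_t)$. The last condition is
first-order, since it concerns only consecutive elements and the two ends
of the line.

Suppose $\phi$ has a model of size $N$. By Theorem~\ref{basic}, the
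digits that $F$ receives are those of $N$. By Lemma~\ref{stacks}, the
letters it receives are the true tops of the stacks. So the simulation is
faithful and $N\in S$. Conversely, if $N\in S$ is large, an accepting
computation of $M$ takes $F$ through the first three phases along a
history of length $k(1+\ell+T)\leq N$. Extend this history to length $N$
by skips. Lemma~\ref{stacks} supplies $p$ and $r$, and we obtain an
expansion of $\stra_N$ satisfying $\phi$. Thus the spectrum of $\phi$
differs from $S$ by a finite set.
\end{proof}

To reach degree $3$, we replace each element by a path, as
in~\cite[Theorem~2.4 and Corollary~4.2]{DK17}. This also leaves only two
functions, as in a similar reduction for arbitrary unary functions due to
Durand, Fagin and Loescher~\cite{DFL98}.

\begin{cor}\label{three}
$\NT(N)\subseteq\BDSpec_3\cap\PIFSpec_2$.
\end{cor}

\begin{proof}
Let $S\in\NT(N)$ and $0\leq j\leq9$. The set
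$S_j=\{n\geq1:10n+j\in S\}$ is in $\NT(N)$, so it is the spectrum of a
sentence $\phi_j$ with PIFs $f_1,\dots,f_5$. Consider the graphs whose
vertices are partitioned by unary relations $L_0,\dots,L_{10}$ so that
$|L_0|=j$, $L_1\neq\emptyset$, and the edges consist of
\begin{itemize}
\item a perfect matching between $L_i$ and $L_{i+1}$, for $1\leq i\leq9$;
\item a partial matching between $L_i$ and $L_{i+5}$, for $1\leq i\leq5$.
\end{itemize}
These graphs are axiomatised by a sentence and have degree at most $3$.
The edges of the first kind form disjoint paths $v=v_1,\dots,v_{10}$, one
for each $v\in L_1$, so there are $10|L_1|+j$ vertices. Put $f_i(v)=w$ if
$v_i$ is adjacent to $w_{i+5}$. This is a first-order definition of five
PIFs on $L_1$, and any five PIFs arise in this way. Requiring that $L_1$,
with these PIFs and the unary relations of $\phi_j$, satisfies $\phi_j$
gives the spectrum $\{10n+j:n\in S_j\}$. The disjunction over $j$ has
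spectrum $S\setminus\{1,\dots,9\}$, so $S\in\BDSpec_3$.

When directed towards the larger index, the edges of each kind form one
PIF. So the spectrum is unchanged if we replace $E$ by the symmetric
closure of the union of two PIF symbols. Hence $S\in\PIFSpec_2$.
\end{proof}

\section{Upper bound: spectra via sorting}

A graph of bounded degree is a union of a bounded number of matchings,
and a matching is described by an \emph{involution}, a total function $f$
with $f\circ f=\mathrm{id}$. For involutions, first-order logic reduces
to counting. Call $\exists^{\geq c}y\,\theta(y)$ a \emph{counting
sentence} if $c$ is a fixed integer and $\theta$ is quantifier-free, with
$y$ as its only variable. The next lemma and its proof are due to Durand
and Grandjean~\cite{DG07}; see also Lindell~\cite{Lin08}.

\begin{lem}\label{elim}
Over structures consisting of involutions and unary relations, every
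formula is equivalent to a Boolean combination of counting sentences and
of atomic formulas in its free variables.
\end{lem}

\begin{proof}
It suffices to eliminate a quantifier $\exists y$ placed before such a
combination. Pass to disjunctive normal form, treat each disjunct
separately, and move out the conjuncts in which $y$ is not free. A
composition of involutions is inverted by reversing it, so every equation
between terms in $y$ and in another variable can be solved for $y$. We
are left with
\[
\exists y\,\bigl(\theta(y)\wedge\lambda_1\wedge\dots\wedge\lambda_n\bigr),
\]
where $\theta$ is quantifier-free and each $\lambda_i$ is $y=u_i$ or
$y\neq u_i$, for a term $u_i$ without $y$. If some $\lambda_i$ is
$y=u_i$, substitute $u_i$ for $y$. Otherwise the formula says that, for
some $c\leq n$, exactly $c$ distinct values among $u_1,\dots,u_n$ satisfy
$\theta$, and $\exists^{\geq c+1}y\,\theta(y)$. This has the required
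form.
\end{proof}

\begin{thm}\label{upper}
$\BDSpec_d\subseteq\NT(N\log^2N)$ for every $d$.
\end{thm}

\begin{proof}
Let $\phi$ witness that $S\in\BDSpec_d$. Greedy colouring splits the
edges of any model, other than loops, into $2d$ matchings. Introduce
involutions $f_1,\dots,f_{2d}$ and a unary relation $L$ for the loops,
and replace $E(x,y)$ in $\phi$ by
\[
\bigl(x=y\wedge L(x)\bigr)\vee
\Bigl(x\neq y\wedge\bigvee_i f_i(x)=y\Bigr).
\]
This preserves the spectrum. By Lemma~\ref{elim}, the resulting sentence
is equivalent to a fixed Boolean combination $\psi$ of counting
sentences.

The \emph{table} of a function $g:\{1,\dots,N\}\to\{0,\dots,N\}$ is the
list of the pairs $(y,g(y))$ in order of $y$. It has $O(N\log N)$ bits. A
multi-tape machine sorts $N$ such pairs in time $O(N\log^2N)$, using
$O(\log N)$ merging passes.

On input $N$, the machine guesses tables for functions $f_i$ from
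$\{1,\dots,N\}$ to itself, and for the characteristic functions of the
unary relations. It checks that $f_i$ is an involution by sorting the
pairs $(f_i(y),y)$ and comparing the result with the table of $f_i$. From
the table of any $g$, it can then obtain the table of $g\circ f_i$ by
sorting the pairs $(f_i(y),g(y))$. Starting from the identity and the
characteristic functions, a constant number of sorts therefore tabulates
every term $u(y)$ and every atom $P(u(y))$ in $\psi$, each on its own
tape. One simultaneous scan of these tables evaluates each $\theta(y)$ in
$\psi$ at every $y$, and counts its solutions up to the fixed threshold.
The machine accepts if $\psi$ is true.
\end{proof}

\section{Conclusions and future work}

Theorem~\ref{lower}, Corollary~\ref{three} and Theorem~\ref{upper} give
all the inclusions stated in the introduction. Neither constant in
Corollary~\ref{three} can be lowered. With the help of unary relations, a
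graph of degree at most $2$ is coded by one PIF, and one PIF by one total
function. Spectra over one unary function and unary relations are
ultimately periodic~\cite{DFL98}, whereas $\NT(N)$ contains the set of
powers of two.

The factor $\log^2N$ between the two bounds remains, as does the question
in~\cite{DK17} of an exact characterisation. In our proof one logarithm
comes from naming the vertices and the other from sorting. A faster
nondeterministic way of sorting on tapes would therefore improve the
upper bound at once.

\end{document}
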